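\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nm}{Nm}

\title[Detection and depth for general linear groups]{Detection and depth in the cohomology of general linear groups over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the mod-two cohomology ring of $GL_n(\F_2)$ has nonzero nilpotent elements exactly when $n\geq 5$. More generally we decide, except for $GL_4(\F_3)$, when the cohomology of $GL_n(\F_q)$ at its characteristic $p$ is detected on elementary abelian subgroups. We show that any given finite $p$-group is a subquotient of some member of every detecting collection for a classical group of large enough rank. We prove that the depth of the cohomology of a group of Lie type over $\F_{p^r}$ is at most a constant multiple of $r$, whatever the rank, and that for $GL_n$ it equals $r$ when $p$ is odd and $n,r\geq2$. The techniques are a connectedness theorem valid for all finite groups and a family of degree-two classes coming from surface groups.
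\end{abstract}

\maketitle

\section{Introduction}

General linear groups over a finite field $\F_q$, with $q=p^r$, are the standard example of a series of groups whose mod-$p$ cohomology is unknown. Away from $p$, Quillen \cite{Qu72} found rings which are Cohen--Macaulay and detected on an abelian subgroup. At $p$ there are vanishing ranges \cite{Qu72,GKRW} and constructions of nonzero classes \cite{MP87,LS18,Wa26}, but little has been known about the rings for general $n$ beyond Quillen's description up to nilpotence \cite{Qu71a}.

The first question about such a ring is whether anything is lost on restriction to elementary abelian subgroups. At the prime two, this asks whether there are nilpotent elements. Giusti and Sinha \cite{GS21} proved that alternating groups have none, and this detection theorem is how they establish the relations in their presentation; see also Lannes \cite{La25}. They point to general linear groups as another series on which to try their methods. The groups $GL_n(\F_2)$ with $n\leq4$, the last of which is the alternating group on eight letters, also have no nilpotent classes. To our knowledge the question has been open for every larger $n$.

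We settle it in Theorem~\ref{T:classification}: the ring $H^*(GL_n(\F_2);\F_2)$ has nonzero nilpotent elements for all $n\geq5$. In fact for $n\geq3$ detection on elementary abelian subgroups holds for $GL_3(\F_2)$, $GL_4(\F_2)$ and $GL_3(\F_3)$ and fails for every other $GL_n(\F_q)$, with the possible exception of $GL_4(\F_3)$, which we do not decide. Failure for $n=3$ is visible in earlier calculations, such as those of Adem and Milgram \cite{AM93} for $q=4$ and of Leary \cite{Le92} for the Sylow subgroup when $q=p\geq5$.

One could hope to recover by using abelian subgroups, or subgroups of bounded exponent or derived length. Theorem~\ref{T:universal} rules out all such hopes, for all classical groups. Given a finite $p$-group $P$, once the rank is large every detecting collection contains a subgroup with $P$ as a subquotient. Moreover $H^*(P)$ is then a retract of the cohomology of a centralizer, and in characteristic two there are nilpotent classes of arbitrarily large height.

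We then turn to depth. The Krull dimension of $H^*(GL_n(\F_q))$ is $r\lfloor n^2/4\rfloor$, and for $n\geq2$ its depth is at least $r$ by Duflot's theorem \cite{Du81}. We show in Theorem~\ref{T:bounded} that depth does not grow with rank: it is at most $10^6r$ for every classical group and every simple group of Lie type over $\F_q$. The constant is crude. When $r\geq2$ we find the exact value in Theorem~\ref{T:exact}, namely $r$, for all unitriangular groups and, if $p$ is odd, for all $GL_n(\F_q)$ with $n\geq2$.

Lannes' $T$-functor lets us work in centralizers, as in \cite{HLS95}, and there we construct classes in two ways. The first applies Poincar\'e duality on a product of spheres, in the tradition of Benson--Carlson \cite{BC94}, Adem--Karagueuzian \cite{AK97} and Symonds \cite{Sy10}. It gives a group-theoretic obstruction to detection for any finite group, Theorem~\ref{T:connected}, which resembles Hartshorne's connectedness theorem \cite{Ha62}. The second starts from the fact, familiar from Brenner's work \cite{Br70}, that modules over elementary abelian groups can have essentially arbitrary endomorphism algebras. From the fundamental class of a surface we obtain a class on the units of such an algebra which survives only on subgroups spanning a prescribed quotient.

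The next three sections set up these techniques. The last three apply them to elementary abelian subgroups, to other detecting collections, and to depth.

\tableofcontents

\section{Detection and centralizers}

Cohomology and chains have coefficients in a finite field $k$ of characteristic $p$. The choice of $k$ affects neither detection nor depth. Elementary abelian always refers to the prime $p$.

\begin{definition}
A collection $\cF$ of subgroups of a finite group $G$ detects $H^*(G)$ if the restriction map $H^*(G)\to\prod_{H\in\cF}H^*(H)$ is injective.
\end{definition}

Restriction to a subgroup of index prime to $p$ is split injective. So detection on elementary abelian subgroups passes from such a subgroup to $G$, and the depth for $G$ is at least that for the subgroup. Dividing by a central subgroup of order prime to $p$ changes nothing. When $p=2$, the classes which vanish on all elementary abelian subgroups are exactly the nilpotent ones \cite{Qu71a}.

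The following consequence of Lannes' theory is standard.

\begin{proposition}\label{P:lannes}
Let $E\subset G$ be elementary abelian, with centralizer $C$.
\begin{enumerate}
\item If a conjugation-invariant collection $\cF$ detects $H^*(G)$, then the subgroups $C\cap H$ with $E\subset H\in\cF$ detect $H^*(C)$.
\item If $p=2$ and $x^{2^s}=0$ for every nilpotent $x\in H^*(G;\F_2)$, then the same holds in $H^*(C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may take $k=\F_p$. The functor $T_E$ on unstable modules is exact, and
$$T_EH^*(G)\cong\prod_\rho H^*(C_G(\rho E))$$
naturally in $G$, where $\rho$ runs over conjugacy classes of homomorphisms $E\to G$ \cite{La92,Sc94}. Apply $T_E$ to the restriction map and take the factor indexed by the inclusion of $E$. This gives (1).

Taking $\cF$ to consist of the elementary abelian subgroups shows in the same way that the nilradical of $H^*(C)$ is a summand of $T_EN$, where $N$ is the nilradical of $H^*(G)$. The functor $T_E$ commutes with the doubling functor $\Phi$, compatibly with the natural map $\Phi N\to N$ which represents squaring \cite[Chapter 3]{Sc94}. So if the $s$-fold iterate of squaring vanishes on $N$, it vanishes on $T_EN$.
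\end{proof}

We use two theorems on depth, due to Duflot \cite{Du81} and Carlson \cite{Ca95} respectively.

\begin{theorem}\label{T:DC}
The depth of $H^*(G)$ is at least the rank of the center of a Sylow $p$-subgroup. If the depth is at least $d$, then the centralizers of the elementary abelian subgroups of rank $d$ detect $H^*(G)$.
\end{theorem}

\section{Actions on products of spheres}\label{S:spheres}

\subsection{Classes from relative cycles}

Let $C$ be a finite group with a central elementary abelian subgroup $E$ of rank $c\geq1$.

\begin{definition}
Choose a basis $\chi_1,\dots,\chi_c$ of $\Hom(E,{\mathbb C}^\times)$ and an integer $\nu\geq2$. Let $X$ be the product of the unit spheres in the representations $({\rm Ind}_E^C\chi_j)^{\oplus\nu}$, and let $e=\dim X$.
\end{definition}

The action of $C$ preserves orientation, and $E$ acts on the $j$th factor by the scalar $\chi_j$. A subgroup $K$ with $K\cap E\neq1$ therefore has no fixed points. If $K\cap E=1$ then each representation is free over $K$, so $X^K$ is a product of spheres of dimension at least $2\nu-1$.

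\begin{lemma}\label{L:spheres}
If subgroups $H_i\supset E$ detect $H^*(C)$, then the restriction $H^*_C(X)\to\prod H^*_{H_i}(X)$ is injective.
\end{lemma}

\begin{proof}
We use an argument of Broto and Henn \cite{BH93}. Let $\zeta_1,\dots,\zeta_c$ be the Euler classes of the representations. They restrict on $E$ to powers of the first Chern classes of the $\chi_j$, so $H^*(E)$ is free over $k[\zeta]=k[\zeta_1,\dots,\zeta_c]$.

Let $M$ be $H^*(C)$, or $H^*(H_i)$, or the cokernel of $H^*(C)\to\prod H^*(H_i)$. Multiplication by $E$ defines a coaction $M\to H^*(E)\otimes M$, split by the counit. Both maps are linear over $H^*(C)$, which acts on the tensor product through its own coaction. Filtering the tensor product by degree in $M$ gives quotients $H^*(E)\otimes M^j$ which are free over $k[\zeta]$. Thus the tensor product and its summand $M$ are free.

Since the cokernel is free, restriction stays injective modulo the $\zeta_j$. The Gysin sequences identify $H^*(H)/(\zeta_1,\dots,\zeta_c)$ with $H^*_H(X)$ for $H=C$ and $H=H_i$.
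\end{proof}

Fix the barycentric subdivision of a $C$-invariant triangulation of $X$, so that the stabilizer of a simplex fixes it pointwise.

\begin{definition}
For $H\subset C$, let $\Sigma_H\subset X$ be the subcomplex of points whose stabilizer in $H$ has order divisible by $p$. Set
$$\Theta_i(H)=H_i(X/H,\Sigma_H/H).$$
For $K\subset H$, define $\tau:\Theta_i(H)\to\Theta_i(K)$ on chains by $\gamma\mapsto\sum_{g\in K\backslash H}g\gamma$.
\end{definition}

If $\gamma$ is a simplex and $S$ is the stabilizer of $g\gamma$ in $H$, then the $K$-orbit of $g\gamma$ occurs in this sum $[S:S\cap K]$ times. When $p$ divides $|S|$, either this coefficient is zero or $g\gamma$ lies in $\Sigma_K$. So $\tau$ is well defined.

\begin{proposition}\label{P:cycles}
There are injections $\varphi_H:\Theta_i(H)\to H_H^{e-i}(X)$, compatible with conjugation by $C$, such that ${\rm res}^H_K\circ\varphi_H=\varphi_K\circ\tau$.
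\end{proposition}

\begin{proof}
Cap product with the invariant fundamental cycle identifies $H_H^{e-i}(X)$ with the hypercohomology ${\mathbb H}^{-i}(H;C_*(X))$. The norm $\Nm_H=\sum_{h\in H}h$ annihilates the simplices of $\Sigma_H$, so it defines a chain map
$$C_*(X/H,\Sigma_H/H)\longrightarrow C_*(X)^H.$$
Let $\varphi_H$ send a relative cycle to the hypercohomology class of its norm. The compatibilities hold because $\Nm_H=\Nm_K\sum_{g\in K\backslash H}g$.

The complex $F=C_*(X,\Sigma_H)$ is bounded and consists of projective, hence injective, $kH$-modules. So ${\mathbb H}^{-i}(H;F)=H_i(F^H)$, and the norm $F_H\to F^H$ is an isomorphism. The composite of $\varphi_H$ with the map to ${\mathbb H}^{-i}(H;F)$ is thus an isomorphism.
\end{proof}

\subsection{A connectedness theorem}

The case $i=1$ already gives a useful obstruction.

\begin{definition}
For an elementary abelian subgroup $E\neq1$ of $G$, let $\Lambda(G,E)$ be the graph whose vertices are the elements of order $p$ in $C_G(E)\setminus E$. Two vertices are adjacent if they commute or are conjugate in $C_G(E)$. A component is large if it contains two commuting elements which are independent modulo $E$.
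\end{definition}

\begin{theorem}\label{T:connected}
If the elementary abelian subgroups of a finite group $G$ detect $H^*(G)$, then every $\Lambda(G,E)$ has at most one large component.
\end{theorem}

\begin{proof}
Let $C=C_G(E)$. The stabilizer of a point of $X$ meets $E$ trivially. Its elements of order $p$ lie in one component of the graph, since each is conjugate to one which commutes with a fixed central element of a Sylow subgroup of the stabilizer. So $\Sigma_C$ is a disjoint union of closed invariant subsets indexed by the components.

Suppose there are two large components. They provide vertices $x_1,x_2$ of $X$, each fixed by a subgroup of order $p^2$, whose images lie in different components of $\Sigma_C/C$. An edge path $\gamma$ from $x_1$ to $x_2$ has nonzero boundary in $H_0(\Sigma_C/C)$, so $\varphi_C(\gamma)\neq0$.

Let $H$ be a maximal elementary abelian subgroup of $C$. It properly contains $E$, and we claim that $\tau\gamma=0$ in $\Theta_1(H)$. The space $X$ is simply connected and $H$ is generated by the elements of $H\setminus E$, which have fixed points. So $X/H$ is simply connected by Armstrong's theorem \cite{Ar65}. It thus suffices to show that the boundary of $\tau\gamma$ is zero in $H_0(\Sigma_H/H)$.

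If $|H/E|=p$, let $S$ be the stabilizer in $C$ of a translate of some $x_i$. Then $|S\cap H|\leq p$ while $p^2$ divides $|S|$, so all the coefficients $[S:S\cap H]$ in this boundary vanish. If $|H/E|\geq p^2$ then $\Sigma_H$ is connected. Indeed, it is the union of the connected sets $X^h$ for $h\in H\setminus E$, and $X^h$ meets $X^{h'}$ whenever $h,h'$ are independent modulo $E$. A boundary has total coefficient zero, so the claim holds in this case too.

Hence $\varphi_C(\gamma)$ restricts to zero on every such $H$. By Lemma~\ref{L:spheres} these subgroups do not detect $H^*(C)$, contrary to Proposition~\ref{P:lannes}.
\end{proof}

\section{Unit groups and surface classes}

\subsection{Centralizers in classical groups}

\begin{definition}
Let $V$ be an $n$-dimensional space over $k$ carrying the zero form, a nondegenerate alternating or Hermitian form, or a quadratic form with nondegenerate polarization. Here $k=\F_{q^2}$ in the Hermitian case and $k=\F_q$ otherwise. A classical group of dimension $n$ over $\F_q$ is a group $G$ lying between the isometry group of $V$ and its commutator subgroup. Set $d=6$ for the zero form and $d=12$ otherwise.
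\end{definition}

Every simple group of Lie type of large rank is the quotient of a classical group by a central subgroup of order prime to $p$. We write $W^\dagger$ for the dual of a module $W$, twisted by the involution of $k$ in the Hermitian case.

\begin{proposition}\label{P:units}
Let $G$ be a classical group and $W\neq0$ a vector space with $d\dim W+2\leq n$. Let $B\subset\End(W)$ be a unital subalgebra and $A=\End_B(W)$. There is an elementary abelian subgroup of $G$ whose centralizer $C$ has a homomorphism $\pi:C\to A^\times$ with the following properties.
\begin{enumerate}
\item The map $\pi$ splits over the subgroup of $A^\times$ generated by $p$-elements.
\item The $C$-module $V$ has a filtration in which $d$ of the quotients are $W$ or $W^\dagger$, and the one remaining quotient has dimension $n-d\dim W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y=W\oplus W$, and let $E_2\subset GL(Y)$ consist of the matrices $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ with $b\in B$. Its centralizer consists of the matrices $\left(\begin{smallmatrix}a&*\\0&a\end{smallmatrix}\right)$ with $a\in A^\times$. Let $S=k[s,t]/(s,t)^2$, and let $E_1\cong(\Z/p)^2$ be generated by multiplication by $1+s$ and $1+t$.

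For the zero form write $V=(S\otimes Y)\oplus V_0$. Otherwise the Witt index is at least $(n-2)/2$, and we write $V$ as the orthogonal sum of a hyperbolic space $(S\otimes Y)\oplus(S\otimes Y)^\dagger$ and a complement $V_0$. This embeds the perfect group $SL(S\otimes Y)$ in $G$. Let $C$ be the centralizer of $E_1\times E_2$.

Let $s,t$ also denote the generators of $E_1$ minus the identity, acting on $V$. Then $C$ preserves the subspaces
$$V_4=\ker s+\ker t\ \supset\ V_3=\ker s\cap\ker t\ \supset\ V_2=sV+tV\ \supset\ V_1=s(\ker t).$$
We have $V/V_4=Y$ and $\dim V_3/V_2=\dim V_0$. The maps $s,t$ give isomorphisms of $C$-modules $V_2/V_1\cong Y\oplus Y$ and $V_4/V_3\cong V_1\oplus V_1$. For the zero form $V_1=0$, and otherwise $V_1=V_4^\perp\cong Y^\dagger$.

The action of $C$ on $Y$ centralizes $E_2$, and its diagonal entry defines $\pi$. This proves (2). For (1), send $a$ to $1\otimes(a\oplus a)$, which has determinant one when $a$ is a $p$-element.
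\end{proof}

\subsection{Surface classes}

\begin{definition}
Let $\Gamma=\langle a_1,b_1,\dots,a_g,b_g\mid\prod[a_i,b_i]\rangle$ be the surface group of genus $g\geq2$, and let $I\subset k\Gamma$ be the augmentation ideal. Set $D=k\Gamma/I^3$ and $J=I/I^3$.
\end{definition}

The elements $\bar a_i=a_i-1$ and $\bar b_i=b_i-1$ form a basis of $J/J^2$. Expanding the relator shows that multiplication identifies $J^2$ with the quotient of $(J/J^2)^{\otimes2}$ by the single tensor $\omega=\sum(\bar a_i\otimes\bar b_i-\bar b_i\otimes\bar a_i)$.

\begin{lemma}\label{L:surface}
There is a class $z\in H^2(D^\times)$ whose pull-back to $\Gamma$ is nonzero and which vanishes on every $p$-subgroup that does not span $D$.
\end{lemma}

\begin{proof}
Since $D^\times=k^\times\times(1+J)$, we work with $1+J$. A bilinear form $\beta$ on $J/J^2$ defines a cocycle $(1+u,1+v)\mapsto\beta(u,v)$. If $\beta(\omega)=0$ then $\beta(u,v)=f(uv)$ for a linear map $f:J\to k$, and the cocycle is the coboundary of $1+u\mapsto-f(u)$. So all forms with $\beta(\omega)=1$ define the same class $z$.

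A linear functional $\xi$ on $J/J^2$ is a class in $H^1(1+J)$. If $\xi\neq0$, nondegeneracy of $\omega$ provides $\eta$ with $(\xi\otimes\eta)(\omega)=1$, so $z=\xi\eta$. Taking $\xi,\eta$ dual to $\bar a_1,\bar b_1$ shows that $z$ pulls back to a generator of $H^2(\Gamma)$. If $z$ is nonzero on $H\subset1+J$, then no nonzero $\xi$ vanishes on $H$. The elements $h-1$ then span $J/J^2$, so they generate $D$ as an algebra.
\end{proof}

Let $W$ be a finite-dimensional $k\Gamma$-module on which $\Gamma$ acts through a $p$-group and which has $D$ as a direct summand. Take $B=\End_\Gamma(W)$ and $A=\End_B(W)$. The algebra $A$ contains the image of $k\Gamma$, preserves each direct summand of $W$, and commutes with all $\Gamma$-maps between summands. In particular it acts on $D$ by left multiplications, which gives an algebra map $A\to D$ compatible with the maps from $k\Gamma$.

\begin{proposition}\label{P:spanning}
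For such a module $W$, let $C\subset G$ be as in Proposition~\ref{P:units}. If $\cF$ detects $H^*(G)$, then some $p$-subgroup $H\subset C$ whose image spans $D$ is conjugate into a member of $\cF$.
\end{proposition}

\begin{proof}
Pull $z$ back along $C\to A^\times\to D^\times$. The result is nonzero because $\Gamma\to A^\times$ lifts to $C$. By Proposition~\ref{P:lannes} it is nonzero on the intersection of $C$ with a conjugate of a member of $\cF$, and so on a Sylow $p$-subgroup $H$ of that intersection. Apply Lemma~\ref{L:surface}.
\end{proof}

\section{Detection by elementary abelian subgroups}

Let $U_n(\F_q)$ denote the upper unitriangular group, a Sylow $p$-subgroup of $GL_n(\F_q)$.

\begin{theorem}\label{T:classification}
Let $U_n(\F_q)\subset G\subset GL_n(\F_q)$, with $(n,q)\neq(4,3)$. The elementary abelian subgroups detect $H^*(G)$ if and only if $n\leq2$ or $(n,q)$ is $(3,2)$, $(4,2)$ or $(3,3)$.

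In particular, $H^*(GL_n(\F_2);\F_2)$ has nonzero nilpotent elements if and only if $n\geq5$.
\end{theorem}

The same classification follows for $PGL_n(\F_q)$ and $PSL_n(\F_q)$.

\begin{proof}
Detection need only be proved for $U_n$, where it is known. The group $U_2(\F_q)$ is elementary abelian. The groups $U_3(\F_2)\cong\Z/2\wr\Z/2$ and $U_4(\F_2)\cong(\Z/2)^2\wr\Z/2$ are covered by Quillen's theorem \cite{Qu71b} that $K\times K$ and $K\times\Z/2$ detect $H^*(K\wr\Z/2)$. The case of $U_3(\F_3)$ is in \cite{MT95}; see also \cite{Le92}.

Failure need only be proved for $G=GL_n(\F_q)$. Write $n=a+1+b$ with $a,b\geq1$, and let $P$ be the group of block matrices
$$(x,y,c)=\begin{pmatrix}1_a&x&c\\0&1&y\\0&0&1_b\end{pmatrix}.$$
The subgroup $E$ defined by $x=y=0$ has centralizer $C=\F_q^\times\times(P\rtimes T)$, where $T=\F_q^\times$ acts by $(x,y,c)\mapsto(\lambda x,\lambda^{-1}y,c)$. All elements of order $p$ in $C$ lie in $P$.

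If $x\neq0$, then $(x,0,c)$ commutes with $(x',y',c')$ only when the matrix $xy'$ is zero, that is when $y'=0$. So the set $\{x\neq0,\ y=0\}$ is a component of $\Lambda(G,E)$, and likewise $\{x=0,\ y\neq0\}$. Both are large when $q^a,q^b\geq p^2$. This can be arranged if $n\geq5$, or if $n\geq3$ and $r\geq2$, and then Theorem~\ref{T:connected} applies.

There remain $n=3,4$ with $q=p\geq5$. Keeping one coordinate of each of $x$ and $y$, and the corresponding entry of $c$, retracts $C$ onto $U_3(\F_p)\rtimes T$. By Proposition~\ref{P:lannes} it suffices to find a nonzero $T$-invariant class in $H^*(U_3(\F_p))$ which vanishes on all abelian subgroups.

Let $\widetilde P$ be the semidirect product of the space of polynomials $f(s)$ over $\F_p$ of degree at most two with the group of translations $s\mapsto s+x$. It has exponent $p$, since $\sum_{j\in\F_p}f(s+jx)=0$ for $p\geq5$. Its quotient by the constants is $U_3(\F_p)$, with $y$ the coefficient of $s^2$. Let $u\in H^2(U_3(\F_p))$ be the class of this central extension. The action of $T$ lifts to $(f(s),x)\mapsto(\lambda f(s/\lambda),\lambda x)$, which scales $u$ by $\lambda$. So $yu$ is $T$-invariant.

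An abelian subgroup $K$ of $U_3(\F_p)$ is elementary abelian of rank at most two. Since $\widetilde P$ has exponent $p$, the class $u$ restricts into $\bigwedge^2H^1(K)$, so $yu$ restricts into $\bigwedge^3H^1(K)=0$. To see that $yu\neq0$, pull back to $U_3(\Z)=\Z^2\rtimes\Z$, with $y$ the projection to $\Z$. The extension $\widetilde P$ is nonabelian over $\ker y$, so $u$ restricts to a generator of $H^2(\Z^2)$. By the Wang sequence, $yu$ generates $H^3(U_3(\Z))$.
\end{proof}

For $GL_5(\F_2)$ the centralizer used here has order $256$, and its two maximal elementary abelian subgroups have rank six and meet in rank four. This configuration also occurs in two sporadic groups.

\begin{corollary}
The mod-two cohomology rings of the Mathieu group $M_{24}$ and the Held group have nonzero nilpotent elements.
\end{corollary}

\begin{proof}
Each has an involution whose centralizer is isomorphic to that of a transvection in $GL_5(\F_2)$ \cite{He69}. The subgroup $E$ with $a=b=2$ contains a transvection, so its centralizer and its graph are the same in all three groups.
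\end{proof}

\section{Detection by other subgroups}

\begin{theorem}\label{T:universal}
For every finite $p$-group $P$ there is an $n_0$ such that the following hold for all classical groups $G$ of characteristic $p$ and dimension at least $n_0$.
\begin{enumerate}
\item Every collection which detects $H^*(G)$ has a member with $P$ as a subquotient.
\item The graded $k$-algebra $H^*(P)$ is a retract of $H^*(C_G(E))$ for some elementary abelian subgroup $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
First, $P$ is a subquotient of a finite $p$-group $Q$ with two generators. Indeed, the free group of rank two has normal subgroups of $p$-power index and arbitrarily large rank. One of them surjects onto $P$, and the normal core of the kernel has $p$-power index. Choose $N\geq3$ so that the $N$th power of the augmentation ideal of $\F_pQ$ vanishes.

Take $g=2$ and $W=k\Gamma/I^N\oplus D$, whose dimension does not depend on $k$. Then $A=k\Gamma/I^N$, since an element of $A$ acts on the first summand by a left multiplication and commutes with the projection from it to $D$. Proposition~\ref{P:spanning} gives a $p$-group $H$, conjugate into a member of the collection, whose image in $A$ spans $A$ modulo $I^2$.

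Map $A$ onto the truncated free algebra $R=k\langle s,t\rangle/(s,t)^N$ by $a_1\mapsto1+s$, $a_2\mapsto1+t$ and $b_i\mapsto1$. The image of $H$ contains elements $1+s'$ and $1+t'$ with $s',t'$ independent modulo $(s,t)^2$. An automorphism of $R$ carries these to $1+s$ and $1+t$. So the group generated by $1+s$ and $1+t$ is a subquotient of $H$. This group lies in $\F_p\langle s,t\rangle/(s,t)^N$, and the algebra map to $\F_pQ$ sending $1+s$ and $1+t$ to the generators carries it onto $Q$. This proves (1).

For (2), apply Proposition~\ref{P:units} to $W=kP$, with $B$ the right multiplications, so that $A=kP$. Restricting $A$-modules along $\pi$ gives an algebra map
$$H^*(P)=\Ext^*_A(k,k)\longrightarrow\Ext^*_{kC}(\pi^*k,\pi^*k)=H^*(C),$$
where the last equality holds because $\pi^*k$ is one-dimensional. Restriction along the splitting $P\to C$ is a left inverse.
\end{proof}

\begin{corollary}
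For every $j$, each classical group of characteristic two and sufficiently large dimension has a nilpotent mod-two cohomology class $x$ with $x^j\neq0$.
\end{corollary}

\begin{proof}
Avrunin and Carlson \cite{AC93} constructed finite $2$-groups with nilpotent classes of arbitrarily large height. Apply Theorem~\ref{T:universal}(2) and Proposition~\ref{P:lannes}(2).
\end{proof}

\section{Depth}

\subsection{A bound independent of rank}

By Theorem~\ref{T:DC}, to bound depth it suffices to show that detection requires a subgroup with small centralizer. We use Proposition~\ref{P:spanning} to force a subgroup to act on $V$ through modules with few maps between them.

\begin{definition}
A module $M$ of dimension at least four over a finite $p$-group $H$ is stiff if it is uniserial, $H$ acts through an abelian group on ${\rm rad}\,M/{\rm soc}\,M$, and $H$ acts through nonabelian groups on both the three-dimensional submodule and the three-dimensional quotient of $M$.
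\end{definition}

If $M$ is stiff then so is $M^\dagger$.

\begin{lemma}\label{L:stiff}
If $M$ and $M'$ are stiff, then $\dim\Hom_H(M,M')\leq4$. For any module $S$, both $\Hom_H(M,S)$ and $\Hom_H(S,M)$ have dimension at most $\dim S$.
\end{lemma}

\begin{proof}
The second statement holds because $M$ and its dual are cyclic. For the first, the maps $f$ which annihilate ${\rm soc}\,M$ have codimension at most one. If such an $f$ had rank at least four, the three-dimensional submodule of $M'$ would be a subquotient of ${\rm rad}\,M/{\rm soc}\,M$, which is impossible. So all such $f$ map into that submodule, and they form a space of dimension at most three.
\end{proof}

\begin{theorem}\label{T:bounded}
If $G$ is a classical group or a finite simple group of Lie type over $\F_q$, with $q=p^r$, then the depth of $H^*(G)$ is at most $10^6r$.
\end{theorem}

\begin{proof}
Depth is at most the Krull dimension, which is the $p$-rank \cite{Qu71a}. This settles the exceptional groups, whose Sylow subgroups have order at most $q^{120}$, and the classical groups of dimension $n\leq1000$, where the order is at most $q^{n^2}$. So let $G$ be classical with $n>1000$.

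Take $g=3$, so that $\dim D=1+6+35=42$. For $m\geq2$ let $R=k[x]/(x^m)$, and let $\theta:R\to k$ be the coefficient of $x^{m-1}$. Set $W_1=k\oplus R\oplus k^2$ and $W_2=k^2\oplus R\oplus k$, with coordinates $(\lambda,u,\mu,\mu')$ and $(\lambda,\lambda',u,\mu)$. Define $\alpha,\beta:W_1\to W_2$ by
$$\alpha(\lambda,u,\mu,\mu')=(\lambda,0,u,\mu),\qquad\beta(\lambda,u,\mu,\mu')=(0,\lambda,xu,\mu').$$
Let the $b_i$ act trivially and the $a_i$ as follows, fixing all coordinates not listed.
\begin{center}
\begin{tabular}{c|c|c}
&on $W_1$&on $W_2$\\ \hline
$a_1$&$u\mapsto(1+x)u$&$u\mapsto(1+x)u$\\
$a_2$&$u\mapsto u+\lambda$&$u\mapsto u+\lambda+\lambda'x$\\
$a_3$&$(\mu,\mu')\mapsto(\mu+\theta(u),\,\mu'+\theta(xu))$&$\mu\mapsto\mu+\theta(u)$
\end{tabular}
\end{center}
These are unitriangular actions of $\Gamma$ which commute with $\alpha$ and $\beta$. Let $M=\alpha W_1=k\oplus R\oplus k$. It has a three-dimensional quotient $T=M/(x^2R\oplus k)$ and a three-dimensional submodule $T'=x^{m-2}R\oplus k$. Both are uniserial, and $\Gamma$ acts on each through a nonabelian group, as one sees using $a_1,a_2$ for $T$ and $a_1,a_3$ for $T'$. Being cyclic and annihilated by $I^3$, both are quotients of $D$.

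Set $W=W_1\oplus W_2\oplus T\oplus D$, of dimension $2m+51$. Choose $m$ as large as possible with $d\dim W+2\leq n$, so that $n-d\dim W\leq25$. Let $H\subset C$ be any $p$-subgroup whose image spans $D$. We claim that $M$ is a stiff $H$-module.

The algebra $A$ commutes with $\alpha$ and $\beta$. So it preserves $M$, the subspaces $\ker\alpha+\ker\beta=k^2$ and $\beta^{-1}(M)=R\oplus k^2$ of $W_1$, and their images under $\alpha$. Between the resulting subquotients $R$ of $W_1$ and of $M$, the maps $\alpha$ and $\beta$ induce $1$ and $x$. Thus $H$ commutes with $x$ on $R$, and so acts there through the abelian group $R^\times$.

Next, $A$ commutes with the $\Gamma$-maps $W_1\to T$, $D\to T$ and $D\to T'\subset W_2$. Since $H$ spans $D$, the groups $H$ and $\Gamma$ span the same subalgebras of $\End(T)$ and $\End(T')$. So $T$ and $T'$ are uniserial over $H$, with nonabelian actions. In particular some element of $H$ acts nontrivially on $R/x^2R\subset T$, and hence acts on $R$ as a single Jordan block. Every subquotient of length two in the evident composition series of $M$ occurs in $T$, $R$ or $T'$, so none of them splits. Therefore $M$ is uniserial, and the claim follows.

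Now $W$ has a filtration over $H$ with two quotients isomorphic to $M$ and the others of total dimension $47$. By Proposition~\ref{P:units}, $V$ has a filtration with at most $24$ stiff quotients and the others of total dimension at most $12\cdot47+25=589$. Summing Lemma~\ref{L:stiff} over pairs of quotients gives
$$\dim\End_H(V)\leq4\cdot24^2+2\cdot24\cdot589+589^2<4\cdot10^5.$$
As $|k|\leq q^2$, the group $H$ cannot centralize an elementary abelian subgroup of rank $10^6r$. By Proposition~\ref{P:spanning} the centralizers of such subgroups do not detect $H^*(G)$, and Theorem~\ref{T:DC} completes the proof.
\end{proof}

\subsection{Exact values}

To reach Duflot's lower bound we return to Proposition~\ref{P:cycles}, replacing paths by apartments in a building. We need a form of Quillen's fiber lemma \cite{Qu78} and a standard application. The empty space counts as $(-2)$-connected.

\begin{lemma}\label{L:fiber}
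\begin{enumerate}
\item Let $f:\cS\to\cT$ be a map of finite posets. If the join $f^{-1}(\cT_{\leq t})*\cT_{>t}$ is $j$-connected for each $t$, then $f$ is $(j+1)$-connected.
\item If $E$ has codimension $j$ in a finite vector space, the poset of nonzero subspaces meeting $E$ trivially is $(j-2)$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
The poset mapping cylinder of $f$ is built from $\cS$ by adjoining the elements of $\cT$ in decreasing order. Each step cones off the stated join, which proves (1).

For (2), consider the complex of sets of vectors which are independent modulo $E$. It is a matroid complex of rank $j$, so is $(j-2)$-connected. Map each set to its span. At a subspace of dimension $i$, the fiber is a matroid complex of rank $i$ and the upper link is $(j-i-2)$-connected by induction. Apply (1).
\end{proof}

\begin{theorem}\label{T:exact}
Let $q=p^r$ with $r\geq2$, and let $n\geq2$. The depth of $H^*(U_n(\F_q))$ is $r$. If $p$ is odd, the same holds for every group between $U_n(\F_q)$ and $GL_n(\F_q)$.
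\end{theorem}

\begin{proof}
By Theorem~\ref{T:DC} it suffices to prove the upper bound, for $G=U_n(\F_q)$ and, when $p$ is odd, for $G=GL_n(\F_q)$. For $n=2$ the Krull dimension is $r$, so let $n=m+2$ with $m\geq1$, and take $k=\F_q$.

Let $E\cong k$ be the center of $U_n$. Its centralizer in $G$ is $C=P\rtimes L$, where $L$ is $U_m(k)$ or $k^\times\times GL_m(k)$ respectively. Here $P$ is the Heisenberg group of triples $(x,y,c)\in k^m\times k^m\times k$, with commutator pairing $x\cdot y'-x'\cdot y$. It has exponent $p$ if $p$ is odd, and squaring is given by $x\cdot y$ if $p=2$.

Let $\Delta$ be the poset of nonzero $k$-subspaces of $P/E$ whose preimage is elementary abelian. These are the totally isotropic subspaces for $p$ odd and the totally singular ones for $p=2$. By the Solomon--Tits theorem, $\Delta$ is $(m-2)$-connected and $\Delta_{>S}$ is $(m-j-2)$-connected when $\dim S=j$. Form $X$ as in Section~\ref{S:spheres}, with $\nu>m$.

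\smallskip
\emph{Step 1: as $C$-modules $\Theta_m(P)\cong\widetilde H_{m-1}(\Delta)$, and $\Theta_m(C_P(h))=0$ for every $h\in P\setminus E$ of order $p$.}

Let $H$ be $P$ or $C_P(h)$. Let $\cS_H$ be the poset of nontrivial subgroups of $H$ meeting $E$ trivially, and let $\Delta_H\subset\Delta$ consist of the subspaces of $H/E$. Taking stabilizers is an order-reversing map from the simplices of $\Sigma_H$ to $\cS_H$. Its fibers are the fixed sets $X^K$, which are $m$-connected.

Taking $k$-spans in $P/E$ defines a map $\cS_H\to\Delta_H$. By Lemma~\ref{L:fiber}(2), its fiber at a subspace $S$ of dimension $j$ is $(rj-2)$-connected. The join of this fiber with $\Delta_{>S}$ has connectivity at least $m-2+(r-1)j\geq m-1$. When $H=C_P(h)$ we have $H/E=\ell^\perp$, for $\ell$ the line spanned by $h$. The upper link of $S$ in $\Delta_H$ is then $\Delta_{>S}$ if $\ell\subset S$. Otherwise it is contractible by way of $S'\subset S'+\ell\supset S+\ell$. Adding $\ell$ also contracts $\Delta_H$ itself.

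In either case Lemma~\ref{L:fiber}(1) gives natural isomorphisms
$$H_i(X,\Sigma_H)\cong\widetilde H_{i-1}(\Sigma_H)\cong\widetilde H_{i-1}(\Delta_H)\qquad(i\leq m).$$
These groups vanish for $i<m$, and $C_*(X,\Sigma_H)$ is free over $kH$. So $\Theta_m(H)$ is the group of $H$-coinvariants of $\widetilde H_{m-1}(\Delta_H)$. As $P$ acts trivially on $\Delta$, the claim follows.

\smallskip
\emph{Step 2: there is a $\sigma\in\widetilde H_{m-1}(\Delta)$ with $\Nm_L\sigma\neq0$.}

A hyperbolic basis $e_i,f_i$ of $P/E$ determines an apartment, consisting of the spans of those nonempty sets of basis vectors which contain no pair $\{e_i,f_i\}$. Its fundamental cycle $\sigma$ is a signed sum of its maximal flags. Since $\Delta$ has dimension $m-1$, we need only find a flag with nonzero coefficient in $\Nm_L\sigma$.

For $L=U_m(k)$, take the coordinate apartment and the coordinate flag in the $y$-space opposite to the one fixed by $L$. This flag has trivial stabilizer and no other translate in the apartment, so its coefficient is $\pm1$.

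For $p$ odd and $L=k^\times\times GL_m(k)$, let $Q$ be the symmetric matrix with $Q_{11}=Q_{i,i+1}=Q_{i+1,i}=1$ and all other entries zero. With $\epsilon_i$ the standard basis of $k^m$, take $e_i=(\epsilon_i,Q\epsilon_i)$ and $f_i=(0,\epsilon_i)$. We look for flags in this apartment on all of whose members the $L$-invariant symmetric form $x\cdot y'+x'\cdot y$ is nondegenerate. A member containing some $f_i$ has $f_i$ in its radical. On the $e_i$ the form has matrix $2Q$. Adjoining $e_i$ with $i>j+1$ to $e_1,\dots,e_j$ produces a zero row, while the leading principal minors of $Q$ are $\pm1$. So the spans of $e_1,\dots,e_j$ form the only such flag.

The coefficient of this flag in $\Nm_L\sigma$ is therefore, up to sign, the order of its stabilizer in $L$. Its stabilizer in $GL_m(k)$ acts faithfully on the span of the $e_i$ and preserves each line of an orthogonal decomposition into nondegenerate lines, so is a $2$-group. The coefficient is thus prime to $p$.

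\smallskip
\emph{Step 3: conclusion.}

Let $w\in H^*_C(X)$ be the transfer of $\varphi_P(\sigma)$. Its restriction to $P$ is $\varphi_P(\Nm_L\sigma)$, so $w\neq0$.

Let $g\in C\setminus E$ have order $p$. Then $C_P(g)\subset C_P(h)$ for some $h\in P\setminus E$ of order $p$. Indeed, if $g\notin P$ then the image of $g-1$ on $P/E$ contains a nonzero vector $(0,y)$. This vector is orthogonal to all fixed vectors, and we take $h=(0,y,0)$. By Step 1 and Proposition~\ref{P:cycles}, all of $\varphi_P(\Theta_m(P))$ restricts to zero on $C_P(g)$. The double coset formula then shows that $w$ restricts to zero on $C_C(g)$. By Lemma~\ref{L:spheres}, the subgroups $C_C(g)$ do not detect $H^*(C)$.

Suppose the depth of $H^*(G)$ exceeded $r$. By Theorem~\ref{T:DC} and Proposition~\ref{P:lannes}, $H^*(C)$ would be detected by subgroups $C\cap C_G(E')$, with $E'$ elementary abelian of rank $r+1$ and centralized by $E$. Each such $E'$ contains an element $g\in C\setminus E$ of order $p$, which is a contradiction.
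\end{proof}

We do not know the exact depth of $H^*(GL_n(\F_q))$ for large $n$ when $q$ is prime or even. By Theorem~\ref{T:bounded} it takes only finitely many values for each $q$, and it would be interesting to know whether it is eventually equal to $r$.

\begin{thebibliography}{GKRW}

\bibitem[AK97]{AK97} A. Adem and D. Karagueuzian, \emph{Essential cohomology of finite groups}, Comment. Math. Helv. 72 (1997).

\bibitem[AM93]{AM93} A. Adem and R. J. Milgram, \emph{$A_5$-invariants, the cohomology of $L_3(4)$ and related extensions}, Proc. London Math. Soc. 66 (1993).

\bibitem[Ar65]{Ar65} M. A. Armstrong, \emph{On the fundamental group of an orbit space}, Proc. Cambridge Philos. Soc. 61 (1965).

\bibitem[AC93]{AC93} G. S. Avrunin and J. F. Carlson, \emph{Nilpotency degree of cohomology rings in characteristic two}, Proc. Amer. Math. Soc. 118 (1993).

\bibitem[BC94]{BC94} D. J. Benson and J. F. Carlson, \emph{Projective resolutions and Poincar\'e duality complexes}, Trans. Amer. Math. Soc. 342 (1994).

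\bibitem[Br70]{Br70} S. Brenner, \emph{Modular representations of $p$-groups}, J. Algebra 15 (1970).

\bibitem[BH93]{BH93} C. Broto and H.-W. Henn, \emph{Some remarks on central elementary abelian $p$-subgroups and cohomology of classifying spaces}, Quart. J. Math. Oxford 44 (1993).

\bibitem[Ca95]{Ca95} J. F. Carlson, \emph{Depth and transfer maps in the cohomology of groups}, Math. Z. 218 (1995).

\bibitem[Du81]{Du81} J. Duflot, \emph{Depth and equivariant cohomology}, Comment. Math. Helv. 56 (1981).

\bibitem[GKRW]{GKRW} S. Galatius, A. Kupers and O. Randal-Williams, \emph{$E_\infty$-cells and general linear groups of finite fields}, arXiv:1810.11931.

\bibitem[GS]{GS21} C. Giusti and D. Sinha, \emph{Mod-two cohomology rings of alternating groups}, arXiv:1705.01141.

\bibitem[Ha62]{Ha62} R. Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. 84 (1962).

\bibitem[He69]{He69} D. Held, \emph{The simple groups related to $M_{24}$}, J. Algebra 13 (1969).

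\bibitem[HLS95]{HLS95} H.-W. Henn, J. Lannes and L. Schwartz, \emph{Localizations of unstable $A$-modules and equivariant mod $p$ cohomology}, Math. Ann. 301 (1995).

\bibitem[LS18]{LS18} A. Lahtinen and D. Sprehn, \emph{Modular characteristic classes for representations over finite fields}, Adv. Math. 323 (2018).

\bibitem[La92]{La92} J. Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES 75 (1992).

\bibitem[La25]{La25} J. Lannes, \emph{Sur l'application de Quillen pour la cohomologie modulo 2 de certains groupes finis}, arXiv:2501.03953.

\bibitem[Le92]{Le92} I. J. Leary, \emph{The mod-$p$ cohomology rings of some $p$-groups}, Math. Proc. Cambridge Philos. Soc. 112 (1992).

\bibitem[MP87]{MP87} R. J. Milgram and S. B. Priddy, \emph{Invariant theory and $H^*(GL_n(\F_p);\F_p)$}, J. Pure Appl. Algebra 44 (1987).

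\bibitem[MT95]{MT95} R. J. Milgram and M. Tezuka, \emph{The geometry and cohomology of $M_{12}$: II}, Bol. Soc. Mat. Mexicana (3) 1 (1995).

\bibitem[Qu71a]{Qu71a} D. Quillen, \emph{The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. 94 (1971).

\bibitem[Qu71b]{Qu71b} D. Quillen, \emph{The Adams conjecture}, Topology 10 (1971).

\bibitem[Qu72]{Qu72} D. Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. 96 (1972).

\bibitem[Qu78]{Qu78} D. Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978).

\bibitem[Sc94]{Sc94} L. Schwartz, \emph{Unstable modules over the Steenrod algebra and Sullivan's fixed point set conjecture}, University of Chicago Press, 1994.

\bibitem[Sy10]{Sy10} P. Symonds, \emph{On the Castelnuovo--Mumford regularity of the cohomology ring of a group}, J. Amer. Math. Soc. 23 (2010).

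\bibitem[Wa26]{Wa26} K. Wang, \emph{Periodic families in the homology of $GL_n(\F_2)$}, arXiv:2601.12431.

\end{thebibliography}

\end{document}
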